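\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{ }

\newcommand{\ra}{\rightarrow}
\newcommand{\m}{{\mathfrak m}}

\title{A short proof of Knebusch's Norm Principle\\ for simple extensions of semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We deduce Zainoulline's version of Knebusch's Norm Principle from the
symmetry of the resultant. The proof is elementary and applies to any
quadratic form and any extension $R[t]/(p)$, with $p$ monic, of a
semi-local ring $R$ whose residue fields are infinite.
\end{abstract}

\section{Introduction}

For a quadratic form $q$ write $D(q)$ for the group generated by its
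invertible values. Knebusch's Norm Principle \cite{Kne},
\cite[VII.5.1]{La} is the inclusion $N^L_F(D(q_L))\subset D(q)$, valid for
a regular form $q$ over a field $F$ and a finite field extension $L/F$.
Zainoulline \cite[Theorem 4.2]{Za} extended it to simple extensions
$S=R[t]/(p)$, with $p$ monic, of a local domain $R$ of residue
characteristic $0$, and applied this to the Grothendieck--Serre conjecture
for the spinor group.

This note gives a short proof of Zainoulline's theorem. Our statement,
Theorem \ref{normpr}, is somewhat more general: $R$ is any semi-local ring
with infinite residue fields, of any characteristic, and $q$ need not be
regular.

The proof in \cite{Za}, like the classical one, runs an induction on the
equation $1+p(t)h(t)=t\,q(x(t))$. For this the given value of $q$ has to be
turned into a generator of $S$, and at the same time $q$ has to be invertible
on the leading coefficient of $x(t)$. These conditions are met by a density
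argument for squares and an analysis of certain minors and their products.
Ojanguren, Panin and Zainoulline \cite[Theorem 3.2]{OPZ} treated \'etale
extensions of semi-local Noetherian domains with infinite residue fields of
characteristic not $2$. They use the same equation, choose $x$ on the Weil
restriction of a quadric over the residue field, and lift it. Gille and Neher
\cite[Theorem 11.1]{GN} recently proved the principle for \'etale extensions
of all semi-local rings by finding points on auxiliary smooth schemes. Their
theorem allows finite residue fields, which ours does not; ours does not
require $S$ to be \'etale.

We change neither the generator of $S$ nor the vector $x$. If $p$ has degree
$n$, the polynomial $f=q(x(t))$ has degree at most $2n-2$, and we write it as
$$
f=uv+ph,\qquad \deg u=\deg v=n-1,\quad \deg h=n-2 .
$$
The resultant of $uv$ and $ph$ can be computed in two ways. This expresses the
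norm of $f$ modulo $p$, up to a square, through its norms modulo $u$, $v$ and
$h$, and induction on $n$ finishes the proof.

The decomposition of $f$ (Lemma \ref{genpos}) has nothing to do with quadratic
forms. It is a slight variant of a lemma of Gabber from the Milnor $K$-theory
of semi-local rings \cite[Sublemma 2.7]{KM}, and the combination of degree
reduction with reciprocity is familiar from Bass and Tate \cite{BT}. Working
modulo squares is taken from \cite{Za}, and the parity count from
\cite[Section 3]{OPZ}. Our contribution is the induction based on the identity
($*$) of Section \ref{secnorm}. Everything needed for Theorem \ref{normpr} is
proved below.

\section{Simple extensions and their norms}

\begin{ntt}\label{norms}
Rings are commutative and unital, and $R^*$ is the group of units of $R$.
Call a polynomial $g\in R[t]$ \emph{admissible} if its leading coefficient is
a unit. Then $R[t]/(g)$ is a free $R$-module of rank $\deg g$. If
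$\deg g\geq 1$, we call it a \emph{simple extension} of $R$ of degree $\deg g$.

For $f\in R[t]$ let $N_g(f)\in R$ be the determinant of multiplication by $f$
on $R[t]/(g)$. Thus $N_g$ gives the norm map $N^S_R$ of $S=R[t]/(g)$. We have
$N_{t-\alpha}(f)=f(\alpha)$, and $N_g(f)=1$ if $\deg g=0$. The element $N_g(f)$
depends only on $f$ modulo $g$, is compatible with base change, and is a unit
if and only if $f$ is invertible modulo $g$.
\end{ntt}

We need two standard properties of resultants, stated in this notation.

\begin{lemma}\label{res}
Let $g,h\in R[t]$ be admissible.
\begin{enumerate}
\item[\rm (i)] $N_{gh}(f)=N_g(f)N_h(f)$ for every $f\in R[t]$.
\item[\rm (ii)] If $g$ and $h$ have the same even degree, then
$N_g(h)=r^2N_h(g)$ for some $r\in R^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplication by $f$ acts on the exact sequence of free $R$-modules
$$
0\ra R[t]/(h)\xrightarrow{\ \cdot g\ } R[t]/(gh)\ra R[t]/(g)\ra 0 .
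$$

(ii) Let $d$ be the common degree and $a,b\in R^*$ the leading coefficients.
Adjoining roots one at a time, we embed $R$ in a ring over which
$g=a\prod_i(t-\alpha_i)$ and $h=b\prod_j(t-\beta_j)$. By (i),
$$
N_g(h)=b^d\prod_{i,j}(\alpha_i-\beta_j),\qquad
N_h(g)=a^d\prod_{i,j}(\beta_j-\alpha_i).
$$
As $d$ is even, the two products agree, and we can take $r=(b/a)^{d/2}$.
\end{proof}

\section{A general position argument}

Recall that if $k$ is an infinite field, then finitely many non-empty Zariski
open subsets of $k^n$ always have a common point.

\begin{lemma}\label{genpos}
Let $R$ be a semi-local ring with infinite residue fields. Let $p\in R[t]$ be
admissible of degree $n\geq 2$, and let $f\in R[t]$ be invertible modulo $p$
and of degree at most $2n-2$. Then
$$
f=uv+ph,
$$
where $u,v,h$ are admissible of degrees $n-1$, $n-1$, $n-2$ respectively, and
$N_u(f)$ and $N_v(f)$ are units.
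\end{lemma}

\begin{proof}
Suppose first that $R=k$ is a field. Identify $S=k[t]/(p)$ with the space
$k^n$ of polynomials of degree less than $n$, and let $\lambda(u)$ be the
coefficient of $t^{n-1}$ in $u\in S$. Since $pf\neq 0$ has finitely many monic
irreducible factors, the set
$$
U=\{u\in S\mid \lambda(u)\neq 0 \text{ and $u$ is coprime to $pf$}\}\subset S^*
$$
is the complement of finitely many proper subspaces of $S$. So it is non-empty
and open. The map $\sigma(u)=f/u$ is an involution of the open set $S^*$. By
Cramer's rule its coordinates are polynomials in those of $u$ divided by
$N_p(u)$, so it is a homeomorphism. Hence $U\cap\sigma(U)$ is non-empty and
open.

The regular function $\varphi(u)=\lambda(u)\lambda(\sigma(u))$ on $S^*$ is not
constant: it is non-zero on $U\cap\sigma(U)$, while $\varphi(1)=0$ because
$n\geq 2$. Therefore, if $a$ denotes the coefficient of $t^{2n-2}$ in $f$
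(possibly zero), the open set $\{\varphi\neq a\}$ is non-empty too. Choose
$u\in U\cap\sigma(U)$ with $\varphi(u)\neq a$ and put $v=\sigma(u)$. Both $u$
and $v$ lie in $U$, so they have degree $n-1$ and are coprime to $f$. The
polynomial $f-uv$ is divisible by $p$, and it has degree exactly $2n-2$ because
$a-\varphi(u)\neq 0$. This settles the case of a field.

In general, use the Chinese Remainder Theorem to find $u\in R[t]$ of degree
less than $n$ which reduces, modulo each maximal ideal, to a polynomial chosen
as above. Then $N_p(u)$ is a unit. So there are unique $v$ and $h$ with
$f=uv+ph$ and $\deg v\leq n-1$, and necessarily $\deg h\leq n-2$. By uniqueness
they reduce to the polynomials found over the residue fields. The remaining
assertions say that certain elements of $R$ are units, and we have checked this
modulo each maximal ideal.
\end{proof}

\section{The Norm Principle}\label{secnorm}

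\begin{ntt}\label{values}
Let $q=\sum_{i\leq j}a_{ij}X_iX_j$ be a quadratic form in $m$ variables over
$R$, and write $q_S$ for the same form over an $R$-algebra $S$. For an integer
$i$ let $D^i(q)$ be the set of products of invertible values of $q$ in which
the number of factors is congruent to $i$ modulo $2$; the empty product is $1$.
Since $q(y)^{-1}=q(y/q(y))$, each $D^i(q)$ is closed under inversion. Thus
$D^0(q)$ is a group, and $D(q)=D^0(q)\cup D^1(q)$ is the subgroup of $R^*$
generated by the invertible values of $q$.
\end{ntt}

\begin{thm}\label{normpr}
Let $R$ be a semi-local ring with infinite residue fields, $S$ a simple
extension of $R$ of degree $n$, and $q$ a quadratic form over $R$. Then
$$
N^S_R(D(q_S))\subset D(q).
$$
More precisely, the norm of every invertible value of $q_S$ lies in $D^n(q)$.
\end{thm}

Fields of characteristic $0$ are infinite, so this contains
\cite[Theorem 4.2]{Za}.

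\begin{lemma}\label{squares}
If, in this situation, $q_S$ has an invertible value, then
$(R^*)^2\subset D^0(q)$.
\end{lemma}

\begin{proof}
Let $\m$ be a maximal ideal of $R$. As $S/\m S\neq 0$, some coefficient of $q$
lies outside $\m$. Hence so does one of the values $q(e_i)$, $q(e_i+e_j)$,
where the $e_i$ are the standard basis vectors. The Chinese Remainder Theorem
now gives $y\in R^m$ with $q(y)\in R^*$, and $r^2=q(ry)q(y)^{-1}$ for
$r\in R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normpr}]
The norm is multiplicative, so it suffices to prove the second assertion. By
Lemma \ref{squares} we may assume that $(R^*)^2\subset D^0(q)$. We show the
following by induction on $n\geq 0$:
\begin{quote}
if $p$ is admissible of degree $n$, if $f=q(x)$ with $x\in R[t]^m$, and if
$N_p(f)$ is a unit, then $N_p(f)\in D^n(q)$.
\end{quote}
For $n=0$ the norm is $1$. For $n=1$ it is $q(x(\alpha))$, where $\alpha\in R$
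is the root of $p$.

Let $n\geq 2$. Replacing the coordinates of $x$ by their remainders modulo $p$
does not change $N_p(f)$, so we may assume $\deg f\leq 2n-2$. Write $f=uv+ph$
as in Lemma \ref{genpos}. The polynomials $ph$ and $uv$ are admissible of the
same even degree $2n-2$, and $f$ is congruent to each of them modulo the other.
Lemma \ref{res} therefore gives $r\in R^*$ with
\begin{equation}\tag{$*$}
N_p(f)\,N_h(f)=N_{ph}(uv)=r^2N_{uv}(ph)=r^2\,N_u(f)\,N_v(f).
\end{equation}
The right-hand side is a unit, hence so is $N_h(f)$. The induction hypothesis,
applied to $u$, $v$ and $h$ with the same vector $x$, shows that $N_u(f)$ and
$N_v(f)$ lie in $D^{n-1}(q)$ and that $N_h(f)$ lies in $D^{n-2}(q)=D^n(q)$.
So the right-hand side of ($*$) lies in $D^0(q)$, and dividing by $N_h(f)$ we
obtain $N_p(f)\in D^n(q)$.
\end{proof}

\begin{rem}
For $n=2$ the polynomial $h$ is a constant, and ($*$) reads
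$$
N^S_R(q(x))=r^2\,q(x(\alpha))\,q(x(\beta)),
$$
where $\alpha,\beta\in R$ are the roots of the linear polynomials $u$ and $v$.
\end{rem}

\section{Application to the spinor group}

\begin{ntt}\label{spin}
Let $q$ be a regular quadratic form of positive rank over a semi-local ring $A$
in which $2$ is invertible. It is known that the image of the spinor norm
$SN:SO_q(A)\ra A^*/(A^*)^2$ is $D^0(q)/(A^*)^2$; see \cite[IV.6]{Kn} and
\cite[III.3.21]{Ba}. So Theorem \ref{normpr} has the following consequence.
\end{ntt}

\begin{cor}\label{transfer}
Let $R$ be a semi-local ring with infinite residue fields and $2\in R^*$, and
let $q$ be a regular quadratic form of positive rank over $R$. If $S$ is a
simple extension of $R$, or a finite \'etale $R$-algebra of constant degree
$n\geq 1$, then
$$
N^S_R\bigl(SN(SO_q(S))\bigr)\subset SN(SO_q(R)).
$$
\end{cor}

\begin{proof}
A finite \'etale algebra over an infinite field is generated by one element.
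In the \'etale case choose $c\in S$ reducing to such a generator modulo each
maximal ideal of $R$. By Nakayama's lemma $1,c,\ldots,c^{n-1}$ generate the
projective module $S$ of rank $n$, so they form a basis. Thus $S$ is simple in
both cases. Theorem \ref{normpr} gives $N^S_R(D^0(q_S))\subset D^0(q)$, and
\ref{spin} applies to the semi-local rings $R$ and $S$.
\end{proof}

\begin{rem}
Corollary \ref{transfer} provides the transfer maps on the cokernel of the
spinor norm that are used in \cite[Theorem 5.2]{Za} and
\cite[Theorem 4.1]{OPZ} to prove the Grothendieck--Serre conjecture for
$Spin_q$. The geometric part of those proofs is unaffected, and we do not
repeat it.
\end{rem}

\end{document}
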